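# The rank of the semigroup of transformations stabilising a chain of partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal P_1,\dots,\mathcal P_d$ be partitions of a finite set, each refining the previous one. We determine the least number of generators of the semigroup of transformations preserving every $\mathcal P_i$. This was known for one partition (Araújo, Bentz, Mitchell and Schneider) and for uniform chains (Yudin); we assume nothing about the chain. The result also holds when a section of the finest partition is to be preserved, and so it answers the four problems posed by the first group of authors. For two partitions of an $n$-set the rank can already be $n^{n-o(n)}$, and computing it is NP-hard.

## 1. Introduction

The *rank* of a finite semigroup is the size of a smallest generating set. For a finite monoid $M$ with group of units $G$, the non-units form an ideal, so
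$$\operatorname{rank}M=\operatorname{rank}G+\operatorname{rank}(M:G).$$
Here $\operatorname{rank}(M:G)$ is the least size of a set that generates $M$ together with $G$.

Let $T(X,\mathcal P)$ be the monoid of transformations of a finite set $X$ preserving a partition $\mathcal P$. For non-trivial uniform $\mathcal P$, Pei [9] bounded its rank by 6, and Araújo and Schneider [3] showed that it is 4. This has been extended in two directions.

- Araújo, Bentz, Mitchell and Schneider [1] found the rank for every partition. They asked for the rank of the submonoid $T(X,\mathcal P,S)$ that also stabilises a section $S$. This submonoid is the centraliser of an idempotent [2].
- Yudin [10] found the rank for uniform chains of partitions. Lu [7] recently treated iterated wreath products of full transformation monoids and symmetric groups, where the chain is again uniform.

We solve the problem for arbitrary chains, with or without a section. The answer is best expressed in terms of trees.

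By a *tree* we mean a finite rooted tree whose leaves all have the same depth. A *morphism* between trees of equal height sends root to root and the children of a vertex to children of its image. Maps are written on the right. A chain $\mathcal P_1,\dots,\mathcal P_d$ gives a tree $\Gamma$ whose vertices of depth $i$ are the blocks of $\mathcal P_i$ and whose leaves are the points of $X$. The monoid preserving the chain is $M=\operatorname{End}(\Gamma)$, and $G=\operatorname{Aut}(\Gamma)$.

*Subtrees* always have the same root and height as the ambient tree. An *embedding* is an isomorphism onto a subtree. We write $A\le B$ if $A$ embeds in $B$, and $A<B$ if also $A\not\cong B$. The *branch* $\Gamma_x$ consists of $x$ and its descendants. A morphism $f$ has *components* $f_x:\Gamma_x\to\Gamma_{xf}$.

If a section of $\mathcal P_d$ is given, we *mark* its points. Morphisms must then send marked leaves to marked leaves, and a subtree must contain the marked child of each of its vertices that has one. A marked and an unmarked leaf are not isomorphic. All statements and proofs in Sections 2–5 apply to both settings.

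For morphisms between trees of one height, write $\phi\preceq\psi$ if $\phi=\alpha\psi\beta$ for some morphisms $\alpha,\beta$. Call $\phi$ and $\psi$ *equivalent*, written $\phi\sim\psi$, if $\phi\preceq\psi\preceq\phi$. On $M$ this is Green's relation $\mathscr J$. A morphism $\phi:A\to B$ is

- *maximal* if $\phi\preceq\psi$ implies $\phi\sim\psi$, for all $\psi:A\to B$;
- *left-maximal* if $\phi\in\operatorname{End}(A)\psi$ implies $\psi\in\operatorname{End}(A)\phi$, for all $\psi:A\to B$.

Let $Y$ be a set of siblings and $C=(C_y)_{y\in Y}$ a family of subtrees $C_y\subseteq\Gamma_y$. Let $\Gamma[C]$ be the result of cutting each $\Gamma_y$ down to $C_y$. We call $C$ a *shadow of $Y$ through $(u,z)$* if $u$ is a member or an ancestor of $Y$, $z$ is a sibling of $u$, and
$$\Gamma\setminus\Gamma_u\subseteq\Gamma[C],\qquad \Gamma[C]\cap\Gamma_u\cong\Gamma_z<\Gamma_u .$$
Thus a shadow of a single vertex $x$ is a proper subtree of $\Gamma_x$.

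We use three kinds of *elementary maps*. Each moves the branches at some distinct siblings by the displayed morphisms and fixes everything else. The depth of these siblings is the *depth* of the map.

**Folds** $[x\xrightarrow{\phi}y]$ move $\Gamma_x$ into $\Gamma_y$. A fold is *irreducible* if $\phi$ is left-maximal and factors through no shadow of $x$. Two folds are *similar* if, after conjugating one by an element of $G$, they have the same $x,y$ and $\operatorname{End}(\Gamma_x)\phi=\operatorname{End}(\Gamma_x)\phi'$.

**Exchanges** are the maps $[x\xrightarrow{\pi}z\xrightarrow{\iota}x]$ with $\Gamma_z<\Gamma_x$ and $\iota\pi=1$. An exchange is *irreducible* if $x$ has no shadow $C$ with $\Gamma_z<C$.

**Rotations** are the maps $[x_1\xrightarrow{\phi_1}x_2\to\cdots\to x_k\xrightarrow{\phi_k}x_1]$, with $k\ge2$, for which the branches $A_i=\Gamma_{x_i}$ are pairwise incomparable under $\le$. Indices are read modulo $k$. A rotation is *irreducible* if

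- (R1) each $\phi_i$ is maximal;
- (R2) no $\phi_i$ factors through an $A_j$ with $j\ne i,i+1$;
- (R3) there is no shadow $(C_1,\dots,C_k)$ of $\{x_1,\dots,x_k\}$ such that each $\phi_i$ factors both through $C_i$ and through $C_{i+1}$.

Two rotations are *similar* if, after conjugation and cyclic renumbering, they have the same $x_i$ and $\phi_i\sim\phi_i'$ for all $i$.

Our main result is as follows.

**Theorem 1.1.** *Let $M$ be the monoid preserving an arbitrary chain of partitions of a finite set, and possibly a section of the finest one. If $|G|\ge3$, then*
$$\operatorname{rank}M=\max\{2,s\}+F+R+E,$$
*where*

- *$s$ is the number of $G$-orbits of vertices that have a sibling with an isomorphic branch;*
- *$F$ and $R$ are the numbers of similarity classes of irreducible folds and of irreducible rotations;*
- *$E$ is the number of equivalence classes that contain an irreducible exchange but no irreducible fold or rotation.*

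*If $|G|\le2$, the first summand is to be replaced by $1$.*

For a uniform tree of height $h\ge2$, with at least two children at each non-leaf, $s=F=h$ and $R=E=0$. This gives Yudin's value $2h$. For one partition the theorem gives closed formulas.

**Corollary 1.2.** *Let $\mathcal P$ have distinct block sizes $n_1<\dots<n_a$, of which $r$ occur more than once. Let $b_j$ be the number of $i$ with $n_i\ge j$, and $c$ the number of $i$ with $n_{i+1}-n_i\ge2$. Then*
$$\operatorname{rank}T(X,\mathcal P)=\max\{2,r+b_2\}+\binom a2+r+b_2+c,$$
$$\operatorname{rank}T(X,\mathcal P,S)=\max\{2,r+b_3\}+\binom a2+r+b_2+b_3+c .$$
*In each formula the maximum is replaced by $1$ if there are at most two units.*

The first formula is the main theorem of [1]. The second answers all four problems in Section 5 of [1]. For a uniform partition with $m\ge2$ blocks of size $n\ge3$, we have $T(X,\mathcal P,S)\cong PT_{n-1}\wr T_m$, and the value 5 was found by Cicalò, Fernandes and Schneider [4].

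In general $F$, $R$ and $E$ count explicit configurations and are not given by closed expressions. The next theorem explains why. It should be compared with Corollary 1.2, where the rank is $O(|X|)$.

**Theorem 1.3.** *Consider chains of two partitions, without a section.*

1. *Let $\gamma(m,k)$ be the number of unlabelled simple graphs with $m$ vertices and $k$ edges, where $3\le m\le 2k$ and $k\le\binom m2$. Let $\mathcal P_1$ have two blocks, of sizes $2k$ and $m$. Let $\mathcal P_2$ split the first into pairs and leave the second whole. Then the rank is $7+2\gamma(m,k)-\gamma(m-1,k)$.*
2. *The largest rank that occurs on $n$ points is $n^{n-o(n)}$.*
3. *Computing the rank is NP-hard under polynomial-time Turing reductions.*

Section 2 deals with $\operatorname{rank}G$. After preparations in Section 3, we prove $\operatorname{rank}(M:G)=F+R+E$ in Sections 4 and 5. Section 6 contains the applications.

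Folds generalise the sets $\mathcal A$ and $\mathcal C$ of [1], and exchanges generalise its set $\mathcal B$. We also take from [1] the method of examining the first factor of a product at which something changes. Rotations have no counterpart for one partition, and they are the main difficulty.

## 2. The rank of the group of units

For uniform trees the following result is in [10] and [8], and for one partition it is in [1]. Sign homomorphisms and commuting elements of coprime orders are used in the same way in [1] and [10].

**Proposition 2.1.** *If $|G|\ge3$, then $\operatorname{rank}G=\max\{2,s\}$.*

*Proof.* Identify isomorphic sibling branches with one another, and number the copies in each class $1,2,\dots$. Each of the $s$ orbits has a unique vertex which, like all its non-root ancestors, has number 1. Let $K_i\cong S_{m_i}$, with $m_i\ge2$, permute the copies in the class of the $i$th such vertex. List the orbits in order of non-decreasing depth. By induction on the height, $K_1,\dots,K_s$ generate $G$. If $i<j$, then $K_j$ commutes with every element of $K_i$ that fixes copy 1.

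The signs of the actions on the $s$ orbits give a homomorphism $G\to C_2^s$. A transposition in $K_j$ is odd on the $j$th orbit and trivial on the earlier ones. So the homomorphism is onto, and $\operatorname{rank}G\ge s$. If $s=1$, then $G=S_{m_1}$ has rank 2. Assume now that $s\ge2$.

Each $K_i$ with $m_i=2$ needs one generator. Suppose exactly one $m_i$ exceeds 2. Then $K_i$ and any other $K_j$ generate a direct or wreath product of two symmetric groups. This has rank 2 by [1, Theorem 2.5], so $s$ generators suffice.

It remains to generate $k\ge2$ of the groups, all of degree at least 3, by $k$ elements. Call them $K_1,\dots,K_k$, keeping their order. Put $t_i=(2\,3)$ and $c_i=(1\,2\,\dots\,m_i)$ in $K_i$. Choose a cycle $v$ of odd length with $\langle t_k,v\rangle=K_k$, and let
$$L=\langle\, t_1v,\ c_1t_2,\ \dots,\ c_{k-1}t_k\,\rangle .$$
Since $t_1$ and $v$ commute and have coprime orders, both lie in $L$.

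Suppose $t_i\in L$, where $i<k$. Conjugating $t_i$ repeatedly by $c_it_{i+1}$ gives $(3\,4),\dots,(m_i-1\ \,m_i)$. Conjugating it by $(c_it_{i+1})^{-1}$ gives $(1\,2)$. Hence $K_i\le L$, and so $t_{i+1}\in L$. Finally $K_k=\langle t_k,v\rangle\le L$. ∎

## 3. Elementary maps

Every subtree $B$ of a tree is a retract. Indeed, send each maximal branch disjoint from $B$ onto a path in $B$ that descends from its parent, ending at a marked leaf if there are marks. So every embedding $\iota$ has a right inverse $\iota^*$, and $\iota^*\psi\kappa\sim\psi$ for embeddings $\iota,\kappa$. In particular:

> **(3.1)** If $\phi:A\to B$ is maximal and $\phi\preceq\psi$, where $\psi:A'\to B'$ with $A'\le A$ and $B'\le B$, then $\psi\sim\phi$.

Note that $\phi$ factors through $C$ if and only if $\phi\preceq1_C$, and that $1_A\preceq1_B$ if and only if $A\le B$. Equivalent morphisms have images of equal size.

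For $e\in\operatorname{End}(\Gamma_x)$, let $e^{(x)}$ be its extension by the identity. We say that such a map is *supported in* $\Gamma_x$. A *cycle* is a map written like a rotation, but with no condition on the branches.

If a component $\phi_i$ of a cycle factors as $\alpha\beta$ through $A_j$, where $j\ne i,i+1$, then the cycle is a product of two shorter ones:
$$[x_i\xrightarrow{\alpha}x_j\to x_{j+1}\to\cdots\to x_i]\ \,[x_j\xrightarrow{\beta}x_{i+1}\to\cdots\to x_j]. \tag{3.2}$$
If $\iota:\Gamma_z\to\Gamma_x$ and $\iota\pi=1$, then for all $\phi,\psi$,
$$[x\xrightarrow{\phi}z\xrightarrow{\psi}x]=(\phi\iota)^{(x)}\,[x\xrightarrow{\pi}z\xrightarrow{\iota}x]\,(\pi\psi)^{(x)}. \tag{3.3}$$

**Lemma 3.1.** *$M$ is generated by $G$ and the elementary maps.*

*Proof.* We use induction on the height. Consider the action of $f\in M$ on the children of the root. We obtain $f$ by first applying its cycles, including the maps $f_x^{(x)}$ at fixed points, and then the folds $[x\xrightarrow{f_x}xf]$ for the remaining $x$, in order of increasing distance from the cycles. Induction deals with the maps $e^{(x)}$.

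Take a cycle with $A_j\le A_i$ for some $i\ne j$. If its length is at least 3, one of the two arrows at $x_j$ is not incident with $x_i$. That arrow factors through $A_i$, so (3.2) applies. If its length is 2, use (3.3), in which the middle factor is an exchange or a unit. ∎

Suppose $f$ permutes the vertices of depth $m$. Its *profile* at depth $m$ is the multiset of equivalence classes $[f_y]$ of its components at these vertices.

**Lemma 3.2.** *Let $f\sim g$ in $M$, where $f$ permutes the vertices of depth $m$. Then so does $g$, and the profiles are equal. If $\sigma$ is any permutation of these vertices with $f_y\preceq g_{y\sigma}$ for all $y$, then $f_y\sim g_{y\sigma}$ for all $y$.*

*Proof.* Write $f=\alpha g\beta$ and $g=\alpha'f\beta'$. All these maps permute the vertices of depth $m$, and $f_y\preceq g_{y\alpha}\preceq f_{y\alpha\alpha'}$. Following the cycles of $\alpha\alpha'$ shows that these are equivalences. The same argument applies with $\sigma$ in place of $\alpha$. ∎

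Comparing a profile with that of the identity, we speak of classes *lost* and *gained*.

- A non-unit $f$ supported in $\Gamma_u$ loses $[1_{\Gamma_u}]$ and gains $[f_u]$ at the depth of $u$.
- An exchange, at its own depth, loses $[1_{\Gamma_x}]$ and gains $[1_{\Gamma_z}]$.
- A rotation, at its own depth, loses the $k$ classes $[1_{A_i}]$ and gains the $[\phi_i]$. Nothing cancels, since $\phi_i\sim1_{A_j}$ would give $A_j\le A_i$ and $A_j\le A_{i+1}$.

**Lemma 3.3.** *Let $f\sim f'$ be elementary maps of depths $\ell\le\ell'$.*

1. *If $f$ is a fold, then $f'$ is a fold and $\ell'=\ell$.*
2. *If $f$ is a rotation, then $f'$ is conjugate to a rotation of the same set of siblings with the same multiset of classes $[\phi_i]$.*
3. *If $f$ is an exchange of $u$ and $z$, with $\Gamma_z<\Gamma_u$, then $f'$ is conjugate either to an exchange of the same pair, or to a map supported in $\Gamma_u$ whose component at $u$ is equivalent to $1_{\Gamma_z}$.*

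*Proof.* Among elementary maps of depth at least $\ell$, only the folds of depth $\ell$ fail to permute the vertices of depth $\ell$. Of the rest, only the rotations of depth $\ell$ lose more than one class there. Two vertices lie in the same orbit if and only if their branches, and those of their corresponding ancestors, are isomorphic. The statements now follow by comparing the profiles at depths up to $\ell$. ∎

## 4. A lower bound for the relative rank

In this section $U$ is a set of non-units with $\langle G,U\rangle=M$.

Suppose $p$ permutes the vertices of some depth. Suppose that some of them are designated as *tracked*, and that $p_y$ is an embedding for each untracked $y$. The *route* of a tracked vertex $x$ is $xp,xp^2,\dots,xp^n$, where $n\ge1$ is least such that $xp^n$ is tracked. We use the following immediate facts.

- Different routes are disjoint, and the branches along a route weakly increase.
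- For $1\le t\le n$, the map $(p^t)_x$ is $p_x$ followed by an embedding.
- If an untracked $y$ lies on no route, then all components of $p$ along the cycle of $y$ are isomorphisms.
- If the tracked branches are pairwise incomparable, and $y$ is untracked with $\Gamma_y$ isomorphic to one of them, then $p_y$ is an isomorphism.

**Lemma 4.1.** *Let $x$ be a non-root vertex, and let $p\in M$ be injective outside the set of proper descendants of $x$. Then either $p=e^{(x)}a$ for some $e$ and some $a\in G$, or $\Gamma_{xp}\le C$ for a shadow $C$ of $x$.*

*Proof.* We use induction on the depth of $x$. Track the child $u$ of the root with $x\in\Gamma_u$, and put $z=up$. Then $\Gamma_z\le\Gamma_u$.

If $\Gamma_z\cong\Gamma_u$, the components at the other children are isomorphisms. After multiplying $p$ on the right by a unit, we may assume that it is supported in $\Gamma_u$. Either $u=x$ and we are done, or induction applies to $p_u$.

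Let $\Gamma_z<\Gamma_u$, and choose an embedding $\iota:\Gamma_z\to\Gamma_u$. If $u=x$, its image is the required shadow. Otherwise apply induction to $p_u\iota$. The second alternative passes to $p$. In the first, $p_u\iota=e^{(x)}a$, so the subtree $\Gamma_z\iota a^{-1}$ is $\Gamma_u$ with $\Gamma_x$ cut down to some $C\cong\Gamma_{xp}$. This $C$ is a shadow through $(u,z)$. ∎

**Lemma 4.2.** *To each irreducible fold one can assign an equivalent element of $U$, so that dissimilar folds receive different elements.*

*Proof.* Write the irreducible fold $f=[x\xrightarrow{\phi}y]$ as a product over $G\cup U$. Let $g$ be the first factor after which the images of $x$ and $y$ coincide, and write $f=pgq$ accordingly. Since $\ker p\subseteq\ker f$ and $xp\ne yp$, Lemma 4.1 applies to $p$. As $\phi$ factors through $\Gamma_{xp}$, we get $p=e^{(x)}a$.

Put $h=ag$. Then $xh=yh$, and $hq$ is the identity outside $\Gamma_x$. So the sequence $y,yh,yh^2,\dots$ either reaches $x$ or returns to $y$, and its branches weakly increase until it does. We cannot have $\Gamma_y<\Gamma_x$, for then $\phi$ would factor through a shadow. Hence $h_y$ is an isomorphism.

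With $\psi=h_xh_y^{-1}$ we have $\phi=e\psi$, so $f'=[x\xrightarrow{\psi}y]$ is similar to $f$. Moreover $\ker h=\ker f'$, so $h=f'h$. Since $f$ and $f'$ are idempotents with the same image, $g\sim f$.

Thus $g$ determines $\ker f'$ up to the action of $G$. This kernel determines $\{x,y\}$, as its pair of least depth. Given the order of $x$ and $y$, it also determines $\psi$. If both orders are possible, then $\psi$ is an isomorphism and the two folds are conjugate. So $g$ determines the similarity class of $f$. ∎

**Lemma 4.3.** *Every irreducible exchange is equivalent to an element of $U$.*

*Proof.* Write $f=[x\xrightarrow{\pi}z\xrightarrow{\iota}x]$ as a product over $G\cup U$. Lemma 4.1 applies to every prefix. The empty prefix has the form $e^{(x)}a$, and $f$ does not. So there are consecutive prefixes $p=e^{(x)}a$ and $pg$ with $\Gamma_{xpg}\le C$ for a shadow $C$ of $x$.

Since $\pi\sim1_{\Gamma_z}$ factors through $\Gamma_{xpg}$, irreducibility gives $\Gamma_{xpg}\cong\Gamma_z$. Thus $ag$ maps $\Gamma_x$ into a copy of $\Gamma_z$. It therefore factors through the image of the idempotent $f^2$. Hence $g\preceq f$, and so $g\sim f$. ∎

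Now fix an irreducible rotation $f$ of $Y=\{x_1,\dots,x_k\}$, of depth $\ell$. Call $p\in M$ a *divisor* if $f\in pM$. A divisor permutes the vertices of depth $\ell$, and its components there are embeddings outside $Y$. Track $Y$. If the route of $x_i$ ends at $x_j$, then $\phi_i$ factors through $\Gamma_{x_ip}\le A_j$, so $j\in\{i,i+1\}$ by (R2). As routes are disjoint, either $j=i$ for all $i$, or $j=i+1$ for all $i$. We give $p$ *colour* $0$ or $1$ accordingly. The identity has colour 0 and $f$ has colour 1.

**Lemma 4.4.**

1. *If $p$ and $pg$ are divisors of colours $0$ and $1$ respectively, then $g\sim f$.*
2. *If a subtree $Z$ contains the images of divisors of both colours, then $Z\cong\Gamma[C]$ for a family $C=(C_1,\dots,C_k)$ such that each $\phi_i$ factors through $C_i$ and through $C_{i+1}$.*

*Proof.* We prove both statements by induction on $\ell$, working with routes at depth 1. If $\ell=1$, we track $Y$. If $\ell>1$, we track the child $u$ of the root above $Y$. In that case $f_u$ is an irreducible rotation of $\Gamma_u$. If the route of $u$ under a divisor $p$ has length $n$, then the *return map* $(p^n)_u$ is a divisor of $f_u$ with the same colour as $p$.

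*Claim.* Let $\alpha,\beta$ be divisors of colours $0,1$. Let $z$ be a child of the root whose branch is not isomorphic to a tracked one. Suppose $z$ lies on the $\alpha$-route of $x$ and on some $\beta$-route. Then $h\sim1_{\Gamma_z}\sim f_x$ for every $h$ with $\alpha_zh=\beta_z$. Such an $h$ exists, namely $\alpha_z^*\beta_z$.

Since $f_x\preceq1_{\Gamma_z}\preceq h$, it suffices to show that $h\sim f_x$.

Let $\ell=1$ and $x=x_i$, and let $z$ lie on the $\beta$-route of $x_j$. Then $\Gamma_z<A_i$, and both $\phi_i$ and $\phi_j$ factor through $\Gamma_z$. By (R2), $i\in\{j,j+1\}$. If $i=j+1$, then cutting $A_i$ down to a copy of $\Gamma_z$ gives a shadow violating (R3). So $i=j$. Now $\Gamma_{z\alpha}\le A_i$ and $\Gamma_{z\beta}\le A_{i+1}$, and (3.1) gives $h\sim\phi_i$.

Let $\ell>1$. Write the two return maps as $\alpha'\alpha_z\iota$ and $\beta'\beta_z\kappa$, where $\alpha',\beta':\Gamma_u\to\Gamma_z$ are the initial parts of the routes and $\iota,\kappa$ are embeddings. The divisor $\alpha'\beta_z\kappa$ of $f_u$ has colour 1. Otherwise the subtree $\Gamma_z\beta_z\kappa$ of $\Gamma_u$ would contain images of both colours, and (2) for $f_u$ would give a shadow through $(u,z)$ violating (R3). Since
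$$\alpha'\beta_z\kappa=(\alpha'\alpha_z\iota)(\iota^*h\kappa),$$
statement (1) for $f_u$ gives $h\sim f_u$. This proves the claim.

*Proof of (1).* It suffices to show that $g_{yp}\preceq f_y$ for each child $y$ of the root. Indeed, $p$, $pg$ and $f$ permute these children, so the factorisations of the components then combine to give $g\preceq f$.

Let $y$ be untracked, so that $f_y=1_{\Gamma_y}$. The assertion is clear if $p_y$ or $(pg)_y$ is an isomorphism. Otherwise it follows from the claim, with $\alpha=p$ and $\beta=pg$.

If $\ell=1$ and $y=x_i$, then $\Gamma_{yp}\le A_i$ and $\Gamma_{ypg}\le A_{i+1}$, so (3.1) applies. If $\ell>1$ and $y=u$, the return maps have the form $p_u\iota$ and $p_ug_{up}\kappa=(p_u\iota)(\iota^*g_{up}\kappa)$, with $\iota,\kappa$ embeddings. Induction gives $g_{up}\sim f_u$.

*Proof of (2).* Let $\alpha,\beta$ have colours $0,1$ and images in $Z$. Call a child $z$ of the root *deficient* if $\Gamma_z\not\subseteq Z$. An untracked deficient $z$ lies on a route of $\alpha$, say that of $x$, and on a route of $\beta$. Then $f_x$ factors through the proper subtree $Z\cap\Gamma_z$ of $\Gamma_z$, so $f_x\not\sim1_{\Gamma_z}$. By the claim, $\Gamma_z$ is isomorphic to a tracked branch.

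Consider all children whose branches are isomorphic to a given tracked branch. The untracked ones are mapped by $\alpha$ isomorphically onto distinct members of this class. So at most one member is deficient. Hence there is $a\in G$ such that only tracked children are deficient for $Za$. By (1), right multiplication by a unit preserves colours. So we may replace $Z,\alpha,\beta$ by $Za,\alpha a,\beta a$.

If $\ell=1$, take $C_i=Z\cap A_i$. The routes of $\alpha$ and $\beta$ show that $\phi_i$ factors through $C_i$ and through $C_{i+1}$. If $\ell>1$, apply induction to $Z\cap\Gamma_u$ and the return maps. ∎

**Lemma 4.5.** *To each irreducible rotation one can assign an equivalent element of $U$, so that dissimilar rotations receive different elements.*

*Proof.* Write $f$ as a product over $G\cup U$. There are consecutive prefixes $p$ and $pg$ of colours 0 and 1. Assign $g$ to $f$. By Lemma 4.4, $g\sim f$.

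Suppose $g$ is also assigned to $f'$. By Lemma 3.3, $f'$ has, up to conjugacy, the same set $Y$ and the same multiset of classes $[\phi_i]$. If two of the $\phi_i$ are equivalent, then $k=2$ by (R2), and $f'$ is similar to $f$. So assume that they are pairwise inequivalent. We show that
$$\text{if $b$ has depth $\ell$ and } g_b\sim\phi_i,\text{ then }\Gamma_b\le A_i. \tag{4.1}$$

Write $b=yp$. By Lemma 3.2, $f_y\sim\phi_i$. If $y\in Y$, then $y=x_i$, and (4.1) holds because $p$ has colour 0. Otherwise $1_{\Gamma_y}\sim\phi_i$, so $\Gamma_y$ embeds in $A_i$ and in $A_{i+1}$. If $y$ lies on no route, then $\Gamma_b\cong\Gamma_y\le A_i$. If $y$ lies on the route of $x_j$, then $\Gamma_b\le A_j$ and $\phi_j\preceq1_{\Gamma_y}$. In that case (R2) gives $\{j,j+1\}=\{i,i+1\}$, and (3.1) gives $\phi_j\sim\phi_i$. So $j=i$, which proves (4.1).

By (R2), the arrow of $f'$ equivalent to $\phi_i$ joins $A_i$ and $A_{i+1}$. Suppose that it starts at $A_{i+1}$. Apply (4.1) to both $f$ and $f'$. Every $b$ with $g_b\sim\phi_i$ then has $\Gamma_b\le A_i$ and $\Gamma_b\le A_{i+1}$, so $1_{\Gamma_b}\sim\phi_i$ by (3.1). Thus $g$ does not gain the class $[\phi_i]$, although $f$ does. This contradicts Lemma 3.2. So every arrow has the same direction in $f'$ as in $f$, and the rotations are similar. ∎

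By Lemma 3.3, no fold is equivalent to a rotation. Lemmas 4.2, 4.3 and 4.5 therefore give the following.

**Corollary 4.6.** $\operatorname{rank}(M:G)\ge F+R+E$.

## 5. A generating set of minimum size

Fix a $\mathscr J$-class $J$ of non-units. Let $H$ be the monoid generated by the elements strictly above $J$. Then $G\subseteq H$, and every factor of an element of $J$ lies in $J$ or in $H$.

Let $C$ be a shadow through $(u,z)$. Choose a retraction $\varepsilon$ of $\Gamma$ onto $\Gamma[C]$ and an isomorphism $\theta:\Gamma[C]\cap\Gamma_u\to\Gamma_z$. The *associated exchange* is
$$w=[u\xrightarrow{\varepsilon_u\theta}z\xrightarrow{\theta^{-1}}u].$$
It satisfies $w^2=\varepsilon$ and $\varepsilon w=w\varepsilon=w$.

**Lemma 5.1.** *If $h\in\operatorname{End}(\Gamma[C])$ fixes $\Gamma_z$ pointwise and $\varepsilon h\in J$, then $\varepsilon h\in\langle H,w\rangle$.*

*Proof.* On $\Gamma[C]$ the map $w$ is an involution, and $whw$ fixes $\Gamma[C]\cap\Gamma_u$ pointwise. Extend $whw$ to $\tilde h\in M$ by the identity on $\Gamma_u$. Then $\varepsilon h=w\tilde hw$. The image of $\tilde h$ is larger than that of $\varepsilon h$, so $\tilde h\in H$. ∎

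Call a rotation in $J$ *critical* if it satisfies (R1) and (R2) but not (R3), and every shadow violating (R3) has its associated exchanges in $J$.

**Lemma 5.2.**

1. *If $f,f'\in J$ are similar folds or similar rotations, then $f\in\langle H,f'\rangle$.*
2. *Every fold in $J$ is generated by $H$ and the irreducible folds in $J$.*
3. *Every rotation in $J$ is irreducible, is critical, or lies in $H$. A critical rotation has $k=2$ and $\phi_1\sim\phi_2\sim1_{C_1}\sim1_{C_2}$ for every shadow violating (R3).*
4. *If an exchange in $J$ is not irreducible, then some exchange of the same pair lies in $H$.*

*Proof.* For a fold, we have $[x\xrightarrow{e\psi}y]=e^{(x)}[x\xrightarrow{\psi}y]$. If this lies in $J$, then $e^{(x)}\in H$, because $e^{(x)}$ permutes the vertices at the depth of $x$.

For a rotation $f\in J$, suppose $\phi_i\preceq\psi_i:A_i\to A_{i+1}$ for all $i$. Then $f$ is obtained from the rotation with components $\psi_i$ by multiplying on both sides by maps $e^{(x_i)}$. Each of these loses at most one class at the depth of $f$, so it lies in $H$. These two observations prove (1).

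For (2), the first observation lets us assume that $\phi$ is left-maximal. If $\phi$ factors through a shadow $C$ of $x$, it lets us replace the fold by one of the form $\varepsilon h$, where $h$ is a fold of $\Gamma[C]$. Lemma 5.1 applies. Here $w\in H$, since $w$ permutes the vertices at the depth of $x$.

For (3), if (R1) fails, the second observation and Lemma 3.2 give $f\in H$. If (R2) fails, the two factors in (3.2) lose fewer classes than $f$, so again $f\in H$.

Suppose both conditions hold and $C$ violates (R3). Write $\phi_i=\alpha\beta$ with $\alpha:A_i\to C_{i+1}$. By (3.1), $\alpha\sim\phi_i$, so $\alpha$ factors through $C_i$. Thus $\phi_i\preceq\psi_i$ for some $\psi_i:C_i\to C_{i+1}$, and $\phi_i\sim\psi_i$ by (3.1). So $f$ is similar to $\varepsilon h$, where $h$ is the cycle of $\Gamma[C]$ with components $\psi_i$. By Lemma 5.1, $f\in H$ unless $w\in J$.

If $w\in J$, then $f\sim\varepsilon$. Since $\phi_i\preceq1_{C_i}$ and $\phi_i\preceq1_{C_{i+1}}$, Lemma 3.2 gives $\phi_i\sim1_{C_i}\sim1_{C_{i+1}}$ for all $i$. Then $k=2$ by (R2).

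For (4), let the pair be $x,y$, with $\Gamma_y<C$ for a shadow $C$ of $x$. Let $h$ be an exchange of $x$ and $y$ in $\Gamma[C]$. Then $\varepsilon h$ is an exchange of the same pair in $\Gamma$, and it lies in $J$ by (3.3). Lemma 5.1 applies, and $w\in H$ because its image is larger than that of $\varepsilon h$. ∎

**Lemma 5.3.** *If $J$ contains a critical rotation, then it contains an irreducible exchange.*

*Proof.* Let $f$ be critical. Choose a shadow $C$ violating (R3), through $(u,z)$, with $u$ as deep as possible. Both $C_1$ and $C_2$ are proper subtrees, so $u$ lies above $x_1$ and $x_2$. By the choice of $u$, the rotation $f_u$ of $\Gamma_u$ is irreducible. Passing to a similar rotation, we may assume that $f=\varepsilon\tau$, where $\tau$ is an automorphism of $\Gamma[C]$ that interchanges $C_1$ and $C_2$ and fixes everything else.

Suppose the associated exchange $w\in J$ is not irreducible. Then there is an embedding $\iota$ of $\Gamma[C]\cap\Gamma_u$ into a strictly larger shadow $D$ of $u$. The maps $\varepsilon_u\iota$ and $\varepsilon_u\tau_u\iota$ are divisors of $f_u$ with images in $D$. They have different colours, since at the depth of $f$ they differ by the transposition $(x_1\,x_2)$.

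By Lemma 4.4(2), $D\cong\Gamma_u[C']$, where $\phi_1$ and $\phi_2$ both factor through $C_1'$ and through $C_2'$. As $D$ is a shadow of $u$, the family $C'$ is a shadow of $\{x_1,x_2\}$, and it violates (R3). But $\Gamma[C']$ is larger than $\Gamma[C]$, so its associated exchanges are not in $J$. This contradicts criticality. ∎

Let $n_J$ be the contribution of $J$ to $F+R+E$. This is the number of similarity classes of irreducible folds and rotations in $J$, unless there are none and $J$ contains an irreducible exchange, in which case it is 1.

**Proposition 5.4.** *There is a set $U_J$ of at most $n_J$ elements such that $J\subseteq N=\langle H,U_J\rangle$.*

*Proof.* By Lemma 3.1 it suffices to put all elementary maps of $J$ into $N$. For exchanges, it is enough to obtain one exchange of each pair that occurs in $J$. Indeed, by (3.3) the others differ from it by maps $e^{(x)}$. By Lemma 3.1 these are products of units and deeper elementary maps, all in $J\cup H$, so induction on decreasing depth applies.

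Start with one representative of each similarity class of irreducible folds and rotations in $J$. If $J$ contains no irreducible exchange, Lemmas 5.2 and 5.3 show that this set will do.

Suppose that $J$ contains an irreducible exchange. Choose an elementary map $f_0\in J$ of greatest depth. By Lemma 3.3, we can take it to be one of our representatives if there are any. Define an idempotent $\varepsilon\in J$ as follows.

- If $f_0$ is a fold, put $\varepsilon=f_0$.
- If $f_0$ is an exchange, put $\varepsilon=f_0^2$.
- Let $f_0$ be a rotation. The class $J$ contains an idempotent, namely the square of an exchange. Its components at the depth of $f_0$ are idempotents, and so are equivalent to identity maps. By Lemma 3.2, $\phi_i\sim1_{Q_i}$ for subtrees $Q_i\subseteq A_i$ with $Q_i\le A_{i+1}$. Passing to a similar rotation, assume $\phi_i=\pi_i\iota_i$, where $\pi_i$ retracts $A_i$ onto $Q_i$ and $\iota_i$ is an embedding. Let $\varepsilon$ act as $\pi_i$ on each $A_i$, and as the identity elsewhere. Let $f_0'\in J$ be the rotation in the opposite direction with components $\iota_i^*$. Then $\varepsilon f_0=f_0$ and $f_0f_0'=\varepsilon$.

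Let $Q$ be the image of $\varepsilon$. By Lemma 3.3(3), every exchange in $J$ is conjugate to an exchange of a pair $u,z$ such that $\varepsilon$ is supported in $\Gamma_u$ and $Q\cap\Gamma_u\cong\Gamma_z$. Choose such a pair of least depth, and let $w$ be an associated exchange with $w^2=\varepsilon$. We now adjust the set of representatives so that $w\in N$.

- If there are no representatives, take $U_J=\{w\}$.
- If $f_0$ is an irreducible fold, replace it by $w$. Then $f_0=w^2\in N$.
- If $f_0$ is an irreducible rotation, replace it by $wf_0$.

In the last case, $f_0'$ is neither critical nor similar to $f_0$. Either possibility would give $k=2$ and $Q_1\cong Q_2$, and then $(Q_1,Q_2)$ would be a shadow through $(u,z)$ violating (R3) for $f_0$. So $f_0'\in N$ by Lemma 5.2. Hence $w=(wf_0)f_0'$ and $f_0=w(wf_0)$ lie in $N$.

In all cases $N$ contains $w$ and all the original representatives. By Lemma 5.2 it contains every fold and every non-critical rotation in $J$. By Lemma 5.1 it contains $\varepsilon\tau$ for every automorphism $\tau$ of $Q$ supported in $\Gamma_u$.

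For each deeper pair $u',z'$ as above, let $\tau$ interchange $Q\cap\Gamma_{u'}$ and $\Gamma_{z'}$. Then $\varepsilon\tau$ is an exchange of that pair. If $J$ contains a critical rotation, then by Lemma 3.3 the map $f_0$ is a rotation with $k=2$ and $Q_1\cong Q_2$. Letting $\tau$ interchange $Q_1$ and $Q_2$ gives a rotation $\varepsilon\tau$ similar to the critical one. All elementary maps of $J$ are now accounted for. ∎

*Proof of Theorem 1.1.* By downward induction on the $\mathscr J$-order, $G$ and the sets $U_J$ generate $M$. With Corollary 4.6 this gives $\operatorname{rank}(M:G)=F+R+E$. If $|G|\ge3$, apply Proposition 2.1; otherwise $\operatorname{rank}G=1$. ∎

## 6. Chains of length one and two

*Proof of Corollary 1.2.* The branches at depth 1 are sets or pointed sets, so any two are comparable. There is no morphism from a marked leaf to an unmarked one. Hence $R=0$. Also $s=r+b_2$ without a section, and $s=r+b_3$ with one.

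The shadows of a block are its subtrees isomorphic to smaller blocks. A fold between blocks is therefore irreducible exactly when it is injective on the moved block. This gives $\binom a2+r$ classes.

All folds of leaves are irreducible. Without a section they form $b_2$ classes. With a section there are $b_2$ classes with marked target and $b_3$ with unmarked target.

The irreducible exchanges are those between blocks of sizes $n_i$ and $n_{i+1}$, and they give one equivalence class for each $i$. The image of such an exchange omits $n_{i+1}-n_i$ leaves and nothing else. If this number is 1, the square of the exchange is a fold of a leaf. Otherwise no fold is equivalent to the exchange. So $E=c$. ∎

*Proof of Theorem 1.3.* We describe a tree of height 2 by its list of block sizes.

(1) The branches at depth 1 are $A=(2,\dots,2)$, with $k$ blocks, and $B=(m)$. They are incomparable, there are no shadows or exchanges, and $s=3$. There are three classes of irreducible folds inside these branches and one from $B$ to $A$. The maximal morphisms $B\to A$ are those onto a pair, and they are all equivalent.

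Call $\phi:A\to B$ a *graph* if it maps the $k$ pairs onto $k$ distinct 2-sets. Every morphism $A\to B$ is a left multiple of a graph. If $e\psi$ is a graph, with $e\in\operatorname{End}(A)$, then $e$ is an automorphism. So the left-maximal morphisms are the graphs, and they give $\gamma(m,k)$ classes of folds.

A graph with an isolated vertex has a vertex of degree at least 2, since $m\le2k$. Splitting that vertex shows that the graph is not maximal. If a graph without isolated vertices equals $e\psi e'$, then both $e$ and $e'$ are automorphisms. So the classes of maximal morphisms $A\to B$ correspond to the unlabelled graphs without isolated vertices. Thus $F=4+\gamma(m,k)$ and $R=\gamma(m,k)-\gamma(m-1,k)$.

(2) The rank is at most $n^n$. Fix $t\ge2$. Use $A=(t,\dots,t)$, with $k$ blocks, and $B=(m)$, where $n=kt+m$ and $m=n/\log n+O(1)$. As in (1), any $k$ distinct $t$-subsets of the $m$-set give an irreducible fold. Non-isomorphic families give dissimilar folds. Therefore
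$$F\ \ge\ \frac1{m!}\binom{\binom mt}{k}\ \ge\ n^{(1-1/t-o(1))n}.$$
Since $t$ is arbitrary, the statement follows.

(3) We use 3-PARTITION, which is NP-complete even when its numbers are written in unary [6]. The input consists of positive integers $b,a_1,\dots,a_{3m}$ with $b/4<a_i<b/2$ and $\sum a_i=mb$. The question is whether the $a_i$ can be divided into $m$ groups, each of sum $b$. By doubling, we may assume that all $a_i\ge2$. Put
$$Z=(a_1,\dots,a_{3m}),\qquad A=(a_1,\dots,a_{3m},1),\qquad B=(b,\dots,b),$$
where $B$ has $m$ blocks. The answer is yes exactly when there is a surjective morphism $Z\to B$. We have $Z<A$, and $B$ is incomparable with both.

For a list of these trees, let $\rho$ denote $F+R+E$ for the tree having them as its branches at depth 1. As $\operatorname{rank}G$ is computable in polynomial time, an algorithm for the rank also computes $\rho$.

In the tree $(Z,A,B)$, every elementary map involves at most two of the three branches. The third branch affects its contribution only in one way: $Z$ supplies a shadow for folds from $A$ to $B$ and for rotations of $A$ and $B$. Hence
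$$\rho(Z,A)+\rho(Z,B)+\rho(A,B)-\rho(Z)-\rho(A)-\rho(B)-\rho(Z,A,B)=\nu,$$
where $\nu$ counts the classes of such folds and rotations that cease to be irreducible when $Z$ is added. We show that $\nu>0$ exactly when the answer is yes.

If $\nu>0$, some maximal or left-maximal $\phi:A\to B$ factors through a morphism $\psi:Z\to B$. Suppose $\psi$ missed a leaf. We could extend it to $\psi':A\to B$ by sending the singleton block to that leaf. Then $\phi\in\operatorname{End}(A)\psi'$, and $\psi'$ has a larger image than $\phi$, a contradiction. So $\psi$ is surjective.

Conversely, let $\psi:Z\to B$ be surjective, and hence bijective on leaves. Put $\phi=\pi\psi$, where $\pi$ retracts $A$ onto $Z$. Suppose $\phi=e\phi'$ with $e\in\operatorname{End}(A)$. Then $e$ is injective on the leaves of $Z$. Since all $a_i\ge2$, it restricts to an automorphism of $Z$. So $\phi'$ is already surjective on $Z$, and it equals a retraction onto $Z$ followed by $\phi'|_Z$. It follows that $\phi'\in\operatorname{End}(A)\phi$. Thus $\phi$ is left-maximal and factors through $Z$, and $\nu>0$. ∎

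## 7. Problems

Theorem 1.3 gives only a lower bound on the complexity of the rank.

**Problem 7.1.** Is computing the rank for two nested partitions #P-hard?

Dolinka, East and Mitchell [5] found the rank and idempotent rank of the idempotent-generated part of $T(X,\mathcal P)$.

**Problem 7.2.** Extend their result to arbitrary chains of partitions.

Our proofs rely on every subtree being a retract. This can fail when leaves have different depths.

**Problem 7.3.** Find the rank of the monoid of depth-preserving endomorphisms of an arbitrary finite rooted tree.
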